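\documentclass[]{article}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\hcf}{hcf}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathfrak{F}}

\begin{document}

\title{Birational classification of path algebras at Schur roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\alpha$ be an indivisible Schur root of a finite quiver, and put
$p=1-\langle\alpha,\alpha\rangle$. Over any field, the path algebra has a
universal localisation which acts on the general representation of dimension
vector $\alpha$ and is a matrix ring over the free algebra on $p$ generators
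with one matrix inverted. Thus a single equivalence of categories gives
Schofield's birational classification for all multiples of $\alpha$. We deduce
a positive answer to his question on perpendicular categories, in the form in
which he stated it. For quivers with two vertices, among others, no matrix need
be inverted.
\end{abstract}

\section{Introduction}
\label{intro}

Our notation is explained in section \ref{terms}.

Let $\alpha$ be an indivisible Schur root of a quiver $Q$, and put
$p=1-\langle\alpha,\alpha\rangle$ and $N=\sum_v\alpha(v)$. Schofield
\cite{Sch} proved that whenever $h\alpha$ is a Schur root, its moduli space is
birational to the space of $p$-tuples of $h$ by $h$ matrices modulo conjugation.
The latter space is known to be rational for $h\leq4$, and Belmans \cite{Bel} has
recently added $h=5$. Our concern is with the classification itself. Schofield's
proof chooses trivialisations of equivariant vector bundles for one $h$ at a
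time, so it gives no information on homomorphisms, extensions or direct sums. He
asked whether, for $Q$ without oriented cycles, some set of representations left
perpendicular to the Schur root has a perpendicular category equivalent to the
category of finite dimensional modules over a free algebra, and he reported that
he could prove this only in special cases. The idea of treating all the multiples
of $\alpha$ together is also his; see \cite{survey}.

Write $F=k\langle x_1,\dots,x_p\rangle$. We prove in theorem \ref{main} that,
for every field $k$ and every finite quiver, loops and cycles being allowed,
there is an isomorphism of universal localisations
\begin{equation*}
kQ_\sigma\cong M_N(F_\tau).
\end{equation*}
Here $\sigma$ is one map between projective modules, invertible on the general
representation of dimension vector $\alpha$, and $\tau$ is one square matrix over
$F$ whose determinant in commuting variables is not zero. Taking
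$h$-dimensional modules over $F_\tau$ recovers Schofield's theorem for every $h$,
and the birational maps now come from one fully faithful exact functor.
Localising further gives matrices over the free skew field on $p$ generators.

Over an algebraically closed field it follows that the answer to Schofield's
question is yes, and that one representation suffices (theorem \ref{question}).
That deduction uses an equivalence between the finite dimensional modules over
$F_\tau$ and those over $F$ which is not of a geometric nature. The strongest
reading of the question would ask for $\tau=1$. We prove this for all Schur roots
of quivers with two vertices, for all Schur roots of quivers with a loop at every
vertex, and more generally for roots that can be built one vertex at a time
(theorem \ref{chain}). We have not decided whether $\tau=1$ is always possible.

The argument is an induction on $N$. Section \ref{birational} sets up a notion of
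reduction from one quiver to another, using the description of universal
localisations by Krause and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{KS}. Reductions
survive the addition of arrows. This is the analogue of lemma 3.2 of \cite{Sch};
Kop\v{r}iva \cite{Kop} has used the same construction, starting from an
exceptional representation, to obtain matrix rings over free algebras as
universal localisations.

Section \ref{two} treats two vertices by a Euclidean algorithm. One of the two
matrix problems used there, with its reduction, comes from the classification of
simple vector bundles on a cuspidal cubic by Bodnarchuk and Drozd \cite{BD}.

With more vertices, Schofield splits $\alpha$ into multiples of two Schur roots.
If both are imaginary, the extensions between them form a bimodule over two
noncommutative rings, and there is no evident reason for it to be free. In
section \ref{internal} we therefore use a longer sequence of roots, only one of
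which is imaginary. The modules that arise are then one-sided. The sequence is
found by adapting the algorithm of Derksen and Weyman \cite{DW1} to quivers with
loops, and it is a variant of their Schur sequences \cite{DW2}. Section
\ref{final} removes oriented cycles, completes the induction and draws the
consequences.

\section{Terminology}
\label{terms}

We fix notation and list the known results that will be used.

The field $k$ is arbitrary, and all functors are $k$-linear. A quiver $Q$ is
finite, and an arrow $a$ goes from $ia$ to $ta$. A {\it loop} is an arrow with
$ia=ta$. We write $\Rep Q$ for the category of representations of any dimension,
that is, of left modules over the hereditary algebra $kQ$. Any two of them give
an exact sequence
\begin{multline}
\label{std}
0\to\Hom(X,Y)\to\bigoplus_v\Hom_k(X(v),Y(v))\\
\to\bigoplus_a\Hom_k(X(ia),Y(ta))\to\Ext(X,Y)\to0.
\end{multline}
For an extension field $K$, a {\it $K$-representation} is a representation $X$
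with a $k$-algebra map $K\to\End(X)$, and its dimension vector is measured over
$K$. The {\it generic representation} of dimension vector $\alpha$ is the
tautological one over the function field of the representation space
$R(Q,\alpha)$. We put $|\alpha|=\sum_v\alpha(v)$, and call $\alpha$
{\it sincere} if no $\alpha(v)$ is zero.

The following notions are defined over the algebraic closure of $k$. The numbers
$\hom(\alpha,\beta)$ and $\ext(\alpha,\beta)$ are the least dimensions of $\Hom$
and $\Ext$ between representations of these dimension vectors. Their difference
is the Euler form $\langle\alpha,\beta\rangle$. A {\it brick} is a finite
dimensional representation with only scalar endomorphisms, and its dimension
vector is a {\it Schur root}. A Schur root is {\it real} if
$\langle\alpha,\alpha\rangle=1$ and {\it imaginary} otherwise. Every Schur root
is a multiple of an indivisible one \cite{Kac,genrep}. A brick without
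self-extensions is {\it exceptional}. Each real Schur root has a unique
exceptional representation, and this is defined over $k$: its open orbit has a
$k$-point, by Lang's theorem if $k$ is finite. Exceptional representations
$E_1,\dots,E_r$ form an {\it exceptional sequence} if
$\Hom(E_i,E_j)=0=\Ext(E_i,E_j)$ for $i<j$.

We need four facts on finite dimensional representations over an algebraically
closed field.
\begin{enumerate}
\item[(A)] If $X$ and $Y$ are indecomposable and $\Ext(X,Y)=0$, every non-zero
map $Y\to X$ is injective or surjective (lemma 4.1 of \cite{HR}).
\item[(B)] For a quiver without oriented cycles, the closure of an exceptional
pair under kernels, cokernels and extensions has exactly two simple objects, and
these form an exceptional pair \cite{CB}.
\item[(C)] If a non-zero dimension vector of a generalised Kronecker quiver is
not a multiple of a Schur root, its general representation is
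$X^c\oplus X'^{c'}$ for an exceptional pair $X,X'$ and some $c,c'>0$
(\cite{Kac}; theorem 4.1 of \cite{Sch}).
\item[(D)] If a general representation of dimension vector $\gamma$ has a
subrepresentation of dimension vector $\epsilon$, then
$\langle\epsilon,\gamma-\epsilon\rangle\geq0$ (the dimension count in section 3
of \cite{genrep}).
\end{enumerate}

Let $A$ be a ring. A map $\sigma$ between finitely generated projective
$A$-modules is {\it invertible on} $X$ if $\Hom(\sigma,X)$ is bijective. For a set
$\Sigma$ of such maps, the modules over the universal localisation $A_\Sigma$
form the full subcategory of $\Mod A$ on which all members of $\Sigma$ are
invertible \cite{book}. We call these subcategories {\it open}. By theorem B of
\cite{KS}, a full subcategory of $\Rep Q$ is open if and only if it is closed
under kernels, cokernels, extensions, direct sums and products. In particular an
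open subcategory of an open subcategory of $\Rep Q$ is open.

Let $L_p$ be the quiver with one vertex and $p$ loops, and let $F_p=kL_p$ be the
free algebra. Let $\FF_p$ be its localisation at the square matrices whose
determinant in $k[x_1,\dots,x_p]$ is non-zero. We take the following from
\cite{Cohn}. Projective $F_p$-modules are free. The ring $\FF_p$ is local, with
residue field $k(x_1,\dots,x_p)$. The free skew field is the localisation of
$F_p$ at the full matrices, and these are the square matrices that are invertible
at some tuple of matrices over an extension field.

\section{Noncommutative birational geometry}
\label{birational}

Let $\Sigma(\alpha)$ be the set of maps between finitely generated projective
$kQ$-modules that are invertible on some $K$-representation of dimension vector
$\alpha$, for some $K$. Put
\begin{equation*}
\OO(Q,\alpha)=kQ_{\Sigma(\alpha)}.
\end{equation*}
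This ring takes the place of the function field of the moduli space. For example,
$\OO(L_p,1)=\FF_p$. An open subcategory {\it meets} $\alpha$ if it contains a
$K$-representation of dimension vector $\alpha$ for some $K$. It is then defined
by a subset of $\Sigma(\alpha)$, and so it contains $\Mod\OO(Q,\alpha)$.

\begin{lemma}
\label{intrinsic}
Let $\X=\Mod B$ be an open subcategory of $\Rep Q$ that meets $\alpha$. Then $\X$
contains the generic representation of dimension vector $\alpha$. Moreover
$\OO(Q,\alpha)$ is the localisation of $B$ at the maps between finitely generated
projective $B$-modules that are invertible on some $K$-representation of
dimension vector $\alpha$ in $\X$.
\end{lemma}
\begin{proof}
Let $X$ be such a $K$-representation. Let $S$ be the local ring of $R(Q,\alpha)$
at a point defined by $X$, and let $X_S$ be the tautological representation over
$S$. If $\sigma$ is invertible on $X$, then $\Hom(\sigma,X_S)$ is a map of free
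$S$-modules of finite rank that is bijective over the residue field, and so it is
bijective. Hence $X_S$ and the generic representation lie in $\X$.

As $X_S$ is a $B$-module, the same argument applies to maps of projective
$B$-modules. So all the maps in the statement are invertible on the generic
representation. The open subcategory they define therefore meets $\alpha$, and
contains $\Mod\OO(Q,\alpha)$. The other inclusion holds because these maps
include $B\otimes\sigma$ for every $\sigma\in\Sigma(\alpha)$.
\end{proof}

A {\it reduction} from $(Q,\alpha)$ to $(Q',\alpha')$ consists of the following.
\begin{itemize}
\item Linearly independent dimension vectors $\gamma_i$ of $Q$, indexed by the
vertices of $Q'$, with $\alpha=\sum_i\alpha'(i)\gamma_i$.
\item Open subcategories $\X\subseteq\Rep Q$ and $\X'\subseteq\Rep Q'$, where
$\X'$ meets $\alpha'$.
\item An equivalence $\Phi\colon\X'\to\X$ with natural isomorphisms
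\begin{equation}
\label{spaces}
\Phi(Y)(v)\cong\bigoplus_iY(i)^{\gamma_i(v)}.
\end{equation}
\end{itemize}
It is {\it total} if $\X'=\Rep Q'$. We say that $\alpha$ is {\it birationally
free} if there is a reduction from $(Q,\alpha)$ to $(L_p,1)$ for some $p$, and
that $\alpha$ has a {\it free chart} if there is a total one. Passing to the
support of $\alpha$ is a total reduction.

\begin{lemma}
\label{transfer}
Suppose given a reduction from $(Q,\alpha)$ to $(Q',\alpha')$.
\begin{enumerate}
\item The functor $\Phi$ restricts to an equivalence
$\Mod\OO(Q',\alpha')\to\Mod\OO(Q,\alpha)$. If $\alpha'$ is birationally free, so
is $\alpha$. If the reduction is total and $\alpha'$ has a free chart, so has
$\alpha$.
\item We have $\langle\alpha,\alpha\rangle=\langle\alpha',\alpha'\rangle$, and
$\alpha$ is a Schur root if and only if $\alpha'$ is. If $\alpha$ is indivisible,
so is $\alpha'$.
\item If arrows are added to $Q$, there is a reduction with the same $\gamma_i$
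and $\alpha'$ to a quiver obtained by adding arrows to $Q'$. It is total if the
given one is.
\end{enumerate}
\end{lemma}
\begin{proof}
By (\ref{spaces}) and the independence of the $\gamma_i$, the functor $\Phi$
matches the $K$-representations of dimension vector $\alpha'$ in $\X'$ with those
of dimension vector $\alpha$ in $\X$. Lemma \ref{intrinsic} now gives the
equivalence in the first part. Two reductions can be composed after restriction
to these subcategories, and two total reductions can be composed as they stand.

Since both subcategories are closed under extensions, $\Phi$ preserves $\Hom$ and
$\Ext$ of $K$-representations, computed over $K$. Both subcategories contain the
generic representation. This proves the second part, whose last sentence is
clear.

For the third part, take the representations of the larger quiver whose
restrictions lie in $\X$. These form an open subcategory. By (\ref{spaces}), a
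linear map $\Phi(Y)(v)\to\Phi(Y)(w)$ amounts, naturally in $Y$, to
$\gamma_i(v)\gamma_j(w)$ linear maps $Y(i)\to Y(j)$ for each $i$ and $j$. So for
each new arrow from $v$ to $w$ we add that many arrows from $i$ to $j$, and take
the representations whose restrictions lie in $\X'$.
\end{proof}

We next translate these notions into statements about rings.

\begin{lemma}
\label{finite}
Suppose that $(Q,\alpha)$ has a reduction to $(L_p,1)$, and put $N=|\alpha|$.
Then $p=1-\langle\alpha,\alpha\rangle$, and there are isomorphisms
\begin{equation*}
\OO(Q,\alpha)\cong M_N(\FF_p),\qquad kQ_\sigma\cong M_N((F_p)_\tau)
\end{equation*}
for some $\sigma\in\Sigma(\alpha)$ and some square matrix $\tau$ that is
invertible over $\FF_p$. They take the idempotent at $v$ to a diagonal idempotent
of rank $\alpha(v)$. If the reduction is total, we may take $\tau=1$.
\end{lemma}
\begin{proof}
The value of $p$ is given by lemma \ref{transfer}. An algebra is the endomorphism
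ring of the forgetful functor on its modules, so the first isomorphism follows
from that lemma and (\ref{spaces}). In the same way a total reduction makes
$M_N(F_p)$ a universal localisation of $kQ$.

Put $A=kQ$, $A'=M_N(F_p)$ and $A'_\tau=M_N((F_p)_\tau)$. The ring
$\OO(Q,\alpha)$ is a filtered colimit of the finitely presented algebras
$A_\sigma$, and also of the finitely presented algebras $A'_\tau$. We may
therefore choose in turn $\tau_1$, $\sigma_1$, $\tau$ and homomorphisms
\begin{equation*}
A\to A'_{\tau_1}\to A_{\sigma_1}\to A'_\tau
\end{equation*}
over $\OO(Q,\alpha)$, such that the composite of any two consecutive maps is the
canonical one and the vertex idempotents go to the required diagonal matrices.
The middle map is a ring epimorphism, since $A\to A_{\sigma_1}$ is. Let $C$ be
the localisation of $A_{\sigma_1}$ at the image of $\tau$. There are homomorphisms
under $A'$ in both directions between $C$ and $A'_\tau$. They are inverse to one
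another, because $A'\to C$ and $A'\to A'_\tau$ are epimorphisms.

Thus $A'_\tau$ is an iterated localisation of $A$, and so equals $A_\Sigma$ for
some $\Sigma\subseteq\Sigma(\alpha)$. Being finitely presented, it has a
homomorphism under $A$ to $A_\sigma$ for some finite direct sum $\sigma$ of
members of $\Sigma$. Again this is an isomorphism, since both rings are
epimorphic over $A$. The last step applies also to $A'$ itself in the total case.
\end{proof}

Conversely, a universal localisation $kQ\to M_N(F_p)$ with these idempotents gives
a free chart. Universal localisation is left-right symmetric and
$F_p\cong F_p^{\mathrm{op}}$. So the existence of a free chart is unaffected by
reversing all the arrows.

\section{Quivers with two vertices}
\label{two}

We need charts for slightly more general categories. Let $\mathcal{C}$ be a full
subcategory of the representations of some quiver. A {\it free chart} for
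$\mathcal{C}$ is a fully faithful functor $\Phi\colon\Mod F_p\to\mathcal{C}$,
with natural isomorphisms $\Phi(U)(v)\cong U^{\beta(v)}$, whose essential image
is closed under those extensions that lie in $\mathcal{C}$. Such a functor is
exact and preserves sums and products. So for $\mathcal{C}=\Rep Q$ its image is
open, and we recover the earlier definition.

Call a functor from $\Mod F_p$ to vector spaces {\it free} of rank $d$ if it is
isomorphic to $U\mapsto U^d$. A free functor is representable, so every natural
surjection onto it has a natural section. In particular an extension of free
functors is free.

We shall enlarge charts as follows. Let $\mathcal{D}$ be a full subcategory of
$\mathcal{C}$ closed under extensions in $\mathcal{C}$. Suppose that an object of
$\mathcal{D}$ amounts to an object of another category $\mathcal{C}_1$ together
with some further linear maps, and that the functor
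$\mathcal{D}\to\mathcal{C}_1$ is exact. The inverse image of a free chart for
$\mathcal{C}_1$ is then closed under extensions. It is a free chart for
$\mathcal{C}$ provided that its vertex spaces are free functors and the further
maps can be adjoined one at a time, each being of one of the following kinds.
All the spaces named are to be free functors on the chart constructed so far.
\begin{enumerate}
\item[(a)] An arbitrary linear map $L\to M$.
\item[(b)] A lift of a natural map $L\to M'$ along a natural surjection
$M\to M'$ with free kernel.
\item[(c)] An extension of a natural map $L\to M$ along a natural injection
$L\to L'$ with free cokernel.
\end{enumerate}
Indeed, a natural splitting turns (b) and (c) into (a). A map $U^d\to U^e$
consists of $de$ endomorphisms of $U$, and a morphism respects the map exactly
when it intertwines these. So (a) adjoins $de$ free generators to the algebra.

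A {\it frame} is an exact sequence of vector spaces with two further maps,
\begin{equation*}
0\to W\xrightarrow{\ \iota\ }V\xrightarrow{\ \pi\ }W'\to0,\qquad
y\colon W\to V,\qquad z\colon V\to W'.
\end{equation*}
It is {\it balanced} if $\pi y=z\iota$. Balanced frames are the matrix problem of
\cite{BD}.

\begin{lemma}
\label{frames}
Let $m,m'\geq0$ be coprime. The category of frames and the category of balanced
frames each have a free chart on which $W$ and $W'$ have ranks $m$ and $m'$.
\end{lemma}
\begin{proof}
We use induction on $m+m'$. The frames with $W'=0$ are balanced, and they are the
modules over $k[y]$. This deals with $(1,0)$, and $(0,1)$ is similar.

Suppose $0<m\leq m'$. Take the frames for which $z\iota$ is injective; these are
closed under extensions. Put $V_1=W'$ and $\iota_1=z\iota$, and form the exact
sequence
\begin{equation*}
0\to W\xrightarrow{\ \iota_1\ }V_1\xrightarrow{\ \pi_1\ }W_1'\to0.
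\end{equation*}
By the snake lemma its terms are exact functors of the frame. Define
$z_1\colon V_1\to W_1'$ by $z_1\pi=\pi_1z$. The map $(\pi,z)$ identifies $V$ with
\begin{equation*}
\{(u,u')\in V_1\oplus V_1: z_1u=\pi_1u'\}.
\end{equation*}
Conversely, any such sequence and any $z_1$ define $V$, $\pi$ and $z$ by this
formula, with $\iota w=(0,\iota_1w)$. The map $y$ is now a pair of maps
$y_1,y_2\colon W\to V_1$ with $z_1y_1=\pi_1y_2$. So our frame amounts to the frame
$(y_1,z_1)$ and a lift $y_2$ of kind (b). It is balanced exactly when
$y_1=\iota_1$, and then it amounts to the balanced frame $(y_2,z_1)$. In both
cases we enlarge a chart of ranks $(m,m'-m)$.

Suppose $0<m'<m$. Take the frames for which $\pi y$ is surjective. Put $V_1=W$
and $\pi_1=\pi y$, let $\iota_1\colon W_1\to V_1$ be the kernel of $\pi_1$, and
define $y_1\colon W_1\to V_1$ by $\iota y_1=y\iota_1$. The map $(\iota,y)$
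identifies $V$ with
\begin{equation*}
(V_1\oplus V_1)/\{(y_1w,-\iota_1w):w\in W_1\}.
\end{equation*}
The map $z$ is a pair $z_1,z_2\colon V_1\to W'$ with $z_1y_1=z_2\iota_1$. So our
frame amounts to the frame $(y_1,z_1)$ and an extension $z_2$ of kind (c). It is
balanced exactly when $z_1=\pi_1$, and then it amounts to the balanced frame
$(y_1,z_2)$. We enlarge a chart of ranks $(m-m',m')$.
\end{proof}

In the rest of this section $Q$ has vertices $v$ and $w$, and
$(a,b)=(\alpha(v),\alpha(w))$.

\begin{lemma}
\label{cases}
Let $a,b>0$ be coprime. Suppose that $Q$ has $s$ arrows from $v$ to $w$, that
$b\leq sa$, and that one of the following holds.
\begin{enumerate}
\item[(i)] $a=1$.
\item[(ii)] There is a loop at $v$.
\item[(iii)] $a<b$, and there is an arrow from $w$ to $v$.
\item[(iv)] $a<b\leq(s-1)a$.
\end{enumerate}
Then $(a,b)$ has a free chart. In particular it is a Schur root.
\end{lemma}
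\begin{proof}
Write $V$ and $B$ for the spaces at $v$ and $w$, and $f_1,\dots,f_s\colon V\to B$
for the arrows. By lemma \ref{transfer} we may discard any arrows that we do not
use. In case (i) we take the representations for which
$(f_1,\dots,f_b)\colon V^b\to B$ is bijective.

Now let $a>1$, and write $b=ja+r$ with $0<r<a$. Then $j+1\leq s$. Take the
representations for which $(f_1,\dots,f_j)\colon V^j\to B$ is injective, with
cokernel $W'$ say, and the map $\pi\colon V\to W'$ induced by $f_{j+1}$ is
surjective, with kernel $\iota\colon W\to V$ say. They are closed under
extensions, and $W$ and $W'$ are exact functors on them. There are unique maps
$y_1,\dots,y_j\colon W\to V$ with $f_{j+1}\iota=\sum_{i\leq j}f_iy_i$. To give
$B$ and $f_1,\dots,f_{j+1}$ is the same as to give the exact sequence
$0\to W\to V\to W'\to0$ and arbitrary maps $y_i$, since
\begin{equation*}
B=V^{j+1}/\{(y_1u,\dots,y_ju,-\iota u):u\in W\}.
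\end{equation*}
We shall enlarge a chart of ranks $(a-r,r)$ from lemma \ref{frames}. The functor
$B$ is an extension of $W'$ by $V^j$, so it will be free of rank $b$.

In case (ii) let $x$ be the loop. Then $(y,z)=(x\iota,\pi x)$ is a balanced frame.
On the chart, $V$ is naturally $W\oplus W'$. The frame prescribes three of the
four blocks of $x$, consistently because it is balanced. The block $W'\to W$ and
the maps $y_i$ are of kind (a).

In case (iii) we have $j\geq1$. An arrow $B\to V$ amounts to endomorphisms
$x_1,\dots,x_{j+1}$ of $V$ with $x_{j+1}\iota=\sum_{i\leq j}x_iy_i$. We treat $x_1$
as we treated the loop. Then the $y_i$ and $x_2,\dots,x_j$ are of kind (a), and
$x_{j+1}$ is of kind (c).

In case (iv) we have $j\geq1$ and $j+2\leq s$. We use the frame in which $y=y_1$
and $z\colon V\to W'$ is induced by $f_{j+2}$. Then $y_2,\dots,y_j$ are of kind
(a), and $f_{j+2}$ is a lift of $z$ of kind (b).
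\end{proof}

\begin{theorem}
\label{twovertex}
Every indivisible Schur root of a quiver with at most two vertices has a free
chart.
\end{theorem}
\begin{proof}
If the support is one vertex there is nothing to prove. So let $0<a\leq b$, and use
induction on $a+b$. Some arrow joins $v$ and $w$. If there is a loop at $w$, case
(ii) of lemma \ref{cases} applies with the vertices exchanged, after reversing
the arrows if necessary.

Suppose there is no loop at $w$. We may assume that there are $s$ arrows from $v$
to $w$ and $s'\leq s$ from $w$ to $v$. If $b>sa$, then in a general representation
the kernel of $B\to V^{s'}$ is not contained in the image of $V^s\to B$. The
simple representation $S_w$ at $w$ is then a direct summand, which is impossible.
Hence $b\leq sa$. Lemma \ref{cases} now applies unless $Q$ is a generalised
Kronecker quiver and $(s-1)a<b<sa$.

In that case we reflect at $w$. Taking kernels and cokernels gives mutually
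inverse exact equivalences between the surjections $V^s\to B$ and the injections
$B'\to V^s$, and both classes are closed under extensions. So $(a,sa-b)$ is a
smaller indivisible Schur root of the reversed quiver, and it has a free chart.
On this chart $B'\to V^s$ is always injective. Otherwise $S_w$ would be a summand
of an object of the chart and so would belong to it, which is absurd as $a>0$.
The map $B'\to V^s$ is $\Hom(\phi,-)$ for a map $\phi$ between free $F_p$-modules
of finite rank, and we have just shown that $\phi$ is surjective. Its kernel is
projective, hence free. So the cokernel $B$ is a free functor, of rank $b$, and
the reflected chart is a free chart for $(a,b)$.
\end{proof}

\section{Decomposing Schur roots}
\label{internal}

Call a sequence $\gamma_1,\dots,\gamma_r$ of indivisible Schur roots
{\it admissible} if at most one of them is imaginary and
\begin{equation*}
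\hom(\gamma_i,\gamma_j)=0=\ext(\gamma_i,\gamma_j)\quad\text{for }i<j.
\end{equation*}
Call it {\it simple} if in addition $\hom(\gamma_j,\gamma_i)=0$ for $i<j$. It
{\it carries} $\alpha$ if $\alpha=\sum_id_i\gamma_i$ with positive integers $d_i$.

An admissible sequence is linearly independent. To see this, let $\gamma_i$ be
real for $i\neq s$. Applying $\langle\gamma_i,-\rangle$ to a linear relation for
$i=1,\dots,s-1$ in turn, and then $\langle-,\gamma_i\rangle$ for
$i=r,\dots,s+1$, shows that all coefficients but that of $\gamma_s$ vanish. That
one then vanishes too.

We first show that a simple sequence gives a reduction.

\begin{theorem}
\label{glue}
Let $\gamma_1,\dots,\gamma_r$ be a simple admissible sequence for $Q$ whose
imaginary member, if there is one, is birationally free. Then there is a quiver
$Q'$ with vertices $1,\dots,r$ and, for every non-zero $d\in\mathbb{N}^r$, a
reduction from $(Q,\sum_id_i\gamma_i)$ to $(Q',d)$. If $r=2$ and both roots are
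real, the reduction is total and $Q'$ is the generalised Kronecker quiver with
$\ext(\gamma_2,\gamma_1)$ arrows.
\end{theorem}
\begin{proof}
Choose $s$ so that $\gamma_i$ is real for $i\neq s$, and let $E_i$ be the
exceptional representation belonging to a real $\gamma_i$. There is a reduction
from $(Q,\gamma_s)$ to $(L_p,1)$ whose functor is defined on $\Mod\FF_p$. If
$\gamma_s$ is imaginary, this is our assumption together with lemma
\ref{transfer}. If it is real, we take $p=0$ and $U\mapsto E_s\otimes U$.

Let $K$ be the residue field of $\FF_p$, and let $G$ be the $K$-representation of
$Q$ corresponding to the module $K$. The generic representation of dimension
vector $\gamma_s$ corresponds to a homomorphism from $\FF_p$ to a field. This
factors through $K$, so the generic representation comes from $G$ by extending
scalars. Hence the spaces $\Hom$ and $\Ext$ between $G$ and $E_i\otimes K$,
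computed over $K$, have their generic dimensions.

For an increasing chain of intervals $I$, from $\{s\}$ to $\{1,\dots,r\}$, we
construct the following.
\begin{itemize}
\item A quiver $Q_I$ with vertex set $I$, having $p$ loops at $s$, in which every
other arrow goes from a larger vertex to a smaller one. We let
$\X_I'\subseteq\Rep Q_I$ be the open subcategory in which the space at $s$ is an
$\FF_p$-module.
\item An equivalence $\Phi_I$ from $\X_I'$ to an open subcategory $\X_I$ of
$\Rep Q$, satisfying (\ref{spaces}) and taking the simple objects to $G$ and the
$E_i$ with $i\in I\setminus\{s\}$.
\end{itemize}
This will suffice, since $\X_I'$ meets every dimension vector.

Suppose that $I$ has been dealt with. We have $\X_I'=\Mod C$, where $C$ is a
triangular matrix ring with one diagonal entry $\FF_p$ and the others $k$. These
are local rings. So $C$ is semiperfect, and every finitely generated projective
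right $C$-module is a sum of modules $e_iC$. The corresponding tensor functors are
the finite sums of the vertex functors $Y'\mapsto Y'(i)$. Consider a natural map
between two such sums. If it is injective on every simple object, then the map of
projective modules that defines it is split injective modulo the radical, and so
is split injective by Nakayama's lemma. The same holds with `surjective' in place
of `injective'. In each case the complement is again a finite sum of vertex
functors.

Let $j$ be adjacent to $I$, and put $E=E_j$. For $Y\in\X_I$ consider the natural
maps
\begin{align*}
\delta_Y&\colon\bigoplus_vE(v)^*\otimes Y(v)\to\bigoplus_aE(ia)^*\otimes Y(ta),\\
\partial_Y&\colon\bigoplus_aY(ia)\otimes E(ta)^*\to\bigoplus_vY(v)\otimes E(v)^*,
\end{align*}
for which $\Hom_k(U,\delta_Y)$ and $\Hom_k(\partial_Y,U)$ are the middle maps of
(\ref{std}) for the pairs $(E\otimes U,Y)$ and $(Y,E\otimes U)$. By
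(\ref{spaces}) they are maps between finite sums of vertex functors. Our sequence
is simple, so on the simple objects $\delta$ is injective and $\partial$ is
surjective. Hence $\delta$ is split injective and $\partial$ is split surjective.
In particular
\begin{equation}
\label{nohom}
\Hom(E\otimes U,Y)=0=\Hom(Y,E\otimes U)
\end{equation}
for all $Y\in\X_I$ and all vector spaces $U$.

Suppose that $j$ follows $I$. Then $\partial$ is bijective on the simple objects,
and so everywhere; thus $\Ext(Y,E\otimes U)=0$. The cokernel of $\delta$ is a sum
of vertex functors, so there are integers $t_i$ and natural isomorphisms
\begin{equation}
\label{newarrows}
\Ext(E\otimes U,\Phi_I(Y'))\cong\bigoplus_{i\in I}\Hom_k(U,Y'(i))^{t_i}.
\end{equation}
Let $\X$ consist of the representations $X$ that fit in an exact sequence
\begin{equation*}
0\to Y\to X\to E\otimes U\to0,\qquad Y\in\X_I.
\end{equation*}
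By (\ref{nohom}), a morphism between two such representations is the same as a
pair of morphisms between the end terms that is compatible with the extension
classes. So, by (\ref{newarrows}), $\X$ is equivalent to $\X'_{I\cup\{j\}}$, where
the new quiver has $t_i$ arrows from $j$ to $i$. The splitting of $\delta$
provides natural cocycles. With these the equivalence has
$X(v)=Y(v)\oplus(E(v)\otimes U)$ naturally, which is (\ref{spaces}).

It remains to see that $\X$ is open. It is closed under sums and products, as $E$
is finite dimensional. It is closed under kernels and cokernels, because the
connecting map in the snake lemma vanishes by (\ref{nohom}). An extension of two
of its objects has a filtration whose factors, from the bottom, are $Y_1$,
$E\otimes U_1$, $Y_2$, $E\otimes U_2$. The middle two can be exchanged since
$\Ext(Y_2,E\otimes U_1)=0$. So the extension lies in $\X$.

If $j$ precedes $I$, it is $\delta$ that is bijective, and the kernel of
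$\partial$ gives
\begin{equation*}
\Ext(\Phi_I(Y'),E\otimes U)\cong\bigoplus_{i\in I}\Hom_k(Y'(i),U)^{t_i}.
\end{equation*}
The same argument applies to the sequences $0\to E\otimes U\to X\to Y\to0$, with
$t_i$ new arrows from $i$ to $j$. The last assertion of the theorem is the case
$p=0$, $r=2$ of the construction.
\end{proof}

The next two lemmas produce simple sequences. They concern only dimension
vectors, so in their proofs we take $k$ algebraically closed. The first follows
the method of \cite{DW1}, but stops at the first moment when two roots can be
merged.

\begin{lemma}
\label{merge}
Let $\alpha$ be a sincere Schur root of a quiver $Q$ with $n\geq2$ vertices.
Suppose that the quiver $Q^\circ$ obtained by deleting the loops has no oriented
cycles. Then there is a quiver $Q^*$, equal to $Q^\circ$ or to $Q^\circ$ with one
loop restored, which has an admissible sequence of length $n-1$ carrying $\alpha$.
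\end{lemma}
\begin{proof}
Consider the exceptional sequences $E_1,\dots,E_n$ for $Q^\circ$, with dimension
vectors $\epsilon_i$, such that $\alpha=\sum_id_i\epsilon_i$ with positive
integers $d_i$, and such that
\begin{enumerate}
\item[$(*)$] at each vertex where $Q$ has a loop, just one $E_i$ is non-zero.
\end{enumerate}
The simple representations, suitably ordered, form such a sequence. Choose one
with $\sum_id_i$ least.

If every $\Ext(E_j,E_i)$ vanished, a general representation of $Q$ of dimension
vector $\alpha$ would restrict to $\bigoplus_iE_i^{d_i}$ on $Q^\circ$. By $(*)$
the loops would preserve the $n$ summands $E_i^{d_i}$, and $\alpha$ would not be a
Schur root. So choose $i<j$ with $\Ext(E_j,E_i)\neq0$ and $j-i$ least.

We claim that there is no chain of non-zero maps $E_j\to\dots\to E_i$ between
distinct members of the sequence. The indices in such a chain decrease, and by
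(A) each map is injective or surjective, but not both. If the first map
$E_j\to E_l$ were injective, $\Ext(E_j,E_i)$ would be a quotient of
$\Ext(E_l,E_i)=0$. If the last map $E_l\to E_i$ were surjective, it would be a
quotient of $\Ext(E_j,E_l)=0$. So somewhere a surjection is followed by an
injection. Their composite is non-zero and is neither injective nor surjective,
contrary to (A).

Take the members between $E_i$ and $E_j$ that can be reached from $E_j$ by such
chains, and move them in front of $E_i$. Move the other intermediate members
behind $E_j$. Within each group keep the order. By the claim and the minimality
of $j-i$, any two members whose order changes have no homomorphisms or extensions
between them. So the sequence is still exceptional, and $E_i$ and $E_j$ are now
adjacent. Call these two $E$ and $E'$, in either order, with dimension vectors
$\epsilon,\epsilon'$ and multiplicities $d,d'$. There are no homomorphisms between
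them, by the claim. Theorem \ref{glue} identifies the category of their extensions
with the representations of a generalised Kronecker quiver with $t>0$ arrows. Put
\begin{equation*}
(a,b)=(d,d')/\hcf(d,d'),\qquad\gamma=a\epsilon+b\epsilon'.
\end{equation*}
The vector $\gamma$ is indivisible, because $a$ and $b$ are recovered from it by
pairing with $\epsilon$ and $\epsilon'$ on the appropriate sides.

If $(a,b)$ is a Schur root of the Kronecker quiver, then $\gamma$ is a Schur root
of $Q^\circ$. We replace $\epsilon,\epsilon'$ by $\gamma$ and take $Q^*=Q^\circ$.

Otherwise (C) gives an exceptional pair $X,X'$ in this category, such that the
general object of dimension vector $(d,d')$ is $X^c\oplus X'^{c'}$. As $t>0$ they
are not both simple objects, so $c+c'<d+d'$. Putting $X,X'$ in place of $E,E'$
gives an exceptional sequence, which by minimality must violate $(*)$. So there is
a vertex $v$ with a loop at which both $X$ and $X'$ are non-zero. Just one of $E$
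and $E'$ is non-zero at $v$; let it be $E$. Then $E'$ is neither $X$ nor $X'$.
This forces $d'\leq td$, since otherwise $E'$ would be a summand of every object
of dimension vector $(d,d')$.

Let $Q^*$ be $Q^\circ$ with one loop at $v$. The construction in lemma
\ref{transfer} adds $\epsilon(v)^2\geq1$ loops to the Kronecker quiver at the
vertex of $E$. Since $b\leq ta$, case (ii) of lemma \ref{cases}, or its dual,
shows that $(a,b)$ is a Schur root of the resulting quiver. Hence $\gamma$ is a
Schur root of $Q^*$. The remaining $E_l$ vanish at $v$, so by (\ref{std}) the loop
affects no $\Hom$ or $\Ext$ in which one of them takes part. Replacing
$\epsilon,\epsilon'$ by $\gamma$ therefore gives an admissible sequence for $Q^*$.
\end{proof}

\begin{lemma}
\label{simplify}
In lemma \ref{merge} the sequence may be taken to be simple.
\end{lemma}
\begin{proof}
Among the admissible sequences of length $n-1$ for $Q^*$ that carry $\alpha$,
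choose one with $\sum_i|\gamma_i|$ least. Let $X_i$ be general representations of
dimension vectors $\gamma_i$. Suppose that there is a non-zero map
$f\colon X_j\to X_i$ with $i<j$, and take $j-i$ least.

By (A), $f$ is injective or surjective. Let $i<l<j$. If $f$ is surjective, then
$\Ext(X_l,X_i)$ is a quotient of $\Ext(X_l,X_j)=0$, and $\Hom(X_l,X_i)=0$ by
minimality; so $X_i$ may be moved next to $X_j$. If $f$ is injective, then
$\Ext(X_j,X_l)$ is a quotient of $\Ext(X_i,X_l)=0$, and $\Hom(X_j,X_l)=0$; so
$X_j$ may be moved next to $X_i$. We may thus assume that $X=X_i$ and $Y=X_j$ are
adjacent.

We shall replace this pair by a smaller one, built from it by kernels, cokernels
and extensions. The vanishing conditions involving the other members are then
preserved, and we shall have a contradiction.

Suppose both are exceptional. They vanish at the vertex of the loop, if there is
one, since adding a scalar to the loop would deform them. We replace them by the
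two simple objects given by (B). These are smaller because $\Hom(Y,X)\neq0$, and
the new sequence carries $\alpha$.

Otherwise we may assume by duality that $Y$ is exceptional, of dimension vector
$\epsilon$, and that $X$ has the imaginary dimension vector $\gamma$. No map
$Y^m\to X$ is surjective, because $\Ext(X,Y)=0$ and $\Ext(X,X)\neq0$. So $f$ is
injective. As $X$ is general, (D) gives $c=\langle\epsilon,\gamma\rangle\geq1$.
Form the triangle
\begin{equation*}
\RHom(Y,X)\otimes Y\to X\to Z\to
\end{equation*}
in the derived category. Then $\RHom(Y,Z)=0$. Together with $\RHom(X,Y)=0$ this
gives
\begin{equation*}
\RHom(Z,Z)\cong\RHom(X,Z)\cong\RHom(X,X).
\end{equation*}
So $Z$ is indecomposable and, the category being hereditary, has cohomology in
one degree only. That degree is $0$, since $\Hom(Y,X)\otimes Y\to X$ is not
surjective. Thus $Z$ is a brick of dimension vector $\gamma-c\epsilon$. Any
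divisor of this vector divides $\langle\gamma-c\epsilon,\epsilon\rangle=-c$ and
hence $\gamma$, so the vector is indivisible. We replace $\gamma,\epsilon$ by
$\epsilon,\gamma-c\epsilon$. The new sequence is admissible, carries $\alpha$,
and is smaller.
\end{proof}

\section{Localisations of path algebras}
\label{final}

Oriented cycles that are not loops can be dealt with directly.

\begin{lemma}
\label{cycle}
Let $\alpha$ be sincere, and suppose that $Q$ has an oriented cycle through
$l\geq2$ distinct vertices. Then $(Q,\alpha)$ has a reduction to some
$(Q',\alpha')$ with $|\alpha'|<|\alpha|$.
\end{lemma}
\begin{proof}
By lemma \ref{transfer} we may discard the arrows outside the cycle. Number its
vertices $v_0,\dots,v_{l-1}$ in order, with $\alpha(v_0)$ least. Take the open
subcategory of those $X$ for which the composite around the cycle is an
automorphism $x$ of $X(v_0)$. For $i>0$ let $Y_i$ be the kernel of the path from
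$v_i$ to $v_0$. The path from $v_0$ to $v_i$ gives a natural decomposition
$X(v_i)\cong X(v_0)\oplus Y_i$. So $X$ amounts to the automorphism $x$, a chain of
maps $Y_1\to\dots\to Y_{l-1}$, and the spaces at the other vertices. This is a
reduction in which the dimension at $v_i$ becomes $\alpha(v_i)-\alpha(v_0)$ for
$i>0$, the other dimensions being unchanged.
\end{proof}

\begin{theorem}
\label{main}
Let $k$ be a field, $Q$ a finite quiver and $\alpha$ an indivisible Schur root.
Put $N=|\alpha|$ and $p=1-\langle\alpha,\alpha\rangle$. Then $\alpha$ is
birationally free. Thus $\OO(Q,\alpha)\cong M_N(\FF_p)$, and there is an
isomorphism
\begin{equation*}
kQ_\sigma\cong M_N\bigl(k\langle x_1,\dots,x_p\rangle_\tau\bigr)
\end{equation*}
taking the idempotent at $v$ to a diagonal idempotent of rank $\alpha(v)$. Here
$\sigma$ is invertible on the generic representation of dimension vector $\alpha$,
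and $\tau$ is a square matrix with non-zero determinant in $k[x_1,\dots,x_p]$.
\end{theorem}
\begin{proof}
By lemma \ref{finite} it is enough to prove the first assertion. We use induction
on $|\alpha|$, for all quivers at once, and we may assume $\alpha$ sincere. By
theorem \ref{twovertex} we may assume that $Q$ has $n\geq3$ vertices. By lemma
\ref{transfer} it suffices to find a reduction to some $(Q',\alpha')$ with
$|\alpha'|<|\alpha|$, since $\alpha'$ will again be an indivisible Schur root.

Lemma \ref{cycle} provides one unless $Q^\circ$ has no oriented cycles. In that
case lemmas \ref{merge} and \ref{simplify} give a simple admissible sequence
$\gamma_1,\dots,\gamma_{n-1}$ for the subquiver $Q^*$, with
$\alpha=\sum_id_i\gamma_i$ and all $d_i>0$. There are at least two terms, so
$|\gamma_i|<|\alpha|$. The imaginary member, if any, is therefore birationally
free by induction. Theorem \ref{glue} gives a reduction of $(Q^*,\alpha)$ to a
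pair with dimension vector $d$, and lemma \ref{transfer} lets us restore the
other loops. Finally $|d|<|\alpha|$, because a sincere vector on $n$ vertices is
not a combination of $n-1$ unit vectors.
\end{proof}

The next theorem includes the birational classification of \cite{Sch}.

\begin{theorem}
\label{moduli}
Keep the notation of theorem \ref{main}.
\begin{enumerate}
\item For every $h\geq1$, the open substack of $[R(Q,h\alpha)/Gl_{h\alpha}]$
where $\sigma$ is invertible is isomorphic to the open substack of $[M_h^p/Gl_h]$
where $\tau$ is invertible, and both are non-empty. These isomorphisms come from
one functor, which preserves direct sums, $\Hom$ and $\Ext$.
\item The localisation of $kQ$ at $\bigcup_{h\geq1}\Sigma(h\alpha)$ is the ring of
$N$ by $N$ matrices over the free skew field on $p$ generators.
\end{enumerate}
\end{theorem}
\begin{proof}
For a commutative $k$-algebra $S$, the $S$-points of the first stack are the
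$kQ_\sigma\otimes S$-modules whose component at $v$ is projective over $S$ of rank
$h\alpha(v)$. Morita equivalence identifies these with the
$(F_p)_\tau\otimes S$-modules that are projective over $S$ of rank $h$. The matrix
$\tau$ is invertible at a general tuple of scalar matrices, so the stacks are not
empty. Extensions are preserved because both module categories are open.

The same functor is a reduction from $(Q,h\alpha)$ to $(L_p,h)$ for every $h$. By
lemma \ref{transfer} it identifies $\bigcap_h\Mod\OO(L_p,h)$ with
$\bigcap_h\Mod\OO(Q,h\alpha)$. The former is the category of modules over the free
skew field.
\end{proof}

We turn to the question in the introduction of \cite{Sch}. For a representation
$R$, let $R^\perp$ be the category of finite dimensional $X$ with
$\Hom(R,X)=0=\Ext(R,X)$. One says that $R$ is {\it left perpendicular} to $\beta$
if $R^\perp$ contains a general representation of dimension vector $\beta$.

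\begin{theorem}
\label{question}
Let $k$ be algebraically closed, let $Q$ have no oriented cycles, and let $\beta$
be a Schur root. Then there is a finite dimensional representation $R$, left
perpendicular to $\beta$, such that $R^\perp$ is equivalent to the category of
finite dimensional modules over a free algebra.
\end{theorem}
\begin{proof}
Write $\beta$ as a multiple of an indivisible Schur root $\alpha$, and take
$\sigma$ and $\tau$ from theorem \ref{main}. Let $R$ be the direct sum of the
kernel and the cokernel of $\sigma$. The image of $\sigma$ is projective, so
$R^\perp$ consists of the finite dimensional $kQ_\sigma$-modules. Thus $R$ is left
perpendicular to $\beta$, and $R^\perp$ is equivalent to the category
$\mathcal{M}_\tau$ of finite dimensional $F_p$-modules on which $\tau$ is
invertible. We show that $\mathcal{M}_\tau$ is equivalent to $\mathcal{M}_1$.

We use the following form of Gabriel's description of length categories
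\cite{Gab}; see also \cite{Tak} and \cite{Chin}. An essentially small hereditary
abelian $k$-category, with objects of finite length and finite dimensional $\Hom$
spaces, is equivalent to the category of finite dimensional nilpotent
representations of its $\Ext$-quiver.

By multiplicativity of the determinant, $\mathcal{M}_\tau$ is closed under
submodules, quotients and extensions. So it is such a category, and its simple
objects are simple $F_p$-modules. For two of them (\ref{std}) gives
\begin{equation*}
\dim\Ext(S,T)=\dim\Hom(S,T)+(p-1)\dim S\,\dim T.
\end{equation*}
The $\Ext$-quiver therefore depends only on the cardinality of the set of simple
objects of each dimension. For $p=0$ there is one simple object. For $p=1$ there
are $|k|$, all of dimension $1$. For $p\geq2$ there are $|k|$ of each dimension
$h$, because the simple modules on which $\tau$ is invertible form a non-empty
open subset of $M_h(k)^p$, whose quotient has positive dimension. None of these
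numbers depends on $\tau$.
\end{proof}

Finally we record the cases in which we can dispense with $\tau$. In these the
equivalence of theorem \ref{question} comes from a ring homomorphism, and the
whole of $[M_h^p/Gl_h]$ is open in the stack of representations of dimension
vector $h\alpha$, for every $h$.

\begin{theorem}
\label{chain}
Let $k$ be any field and $\alpha$ an indivisible Schur root of $Q$. Suppose that
the vertices of its support can be ordered so that the restriction of $\alpha$ to
the full subquiver on each initial segment is proportional to a Schur root. Then
\begin{equation*}
kQ_\sigma\cong M_N\bigl(k\langle x_1,\dots,x_p\rangle\bigr)
\end{equation*}
for some $\sigma\in\Sigma(\alpha)$. The hypothesis holds if the support has at
most two vertices, or has a loop at every vertex.
\end{theorem}
\begin{proof}
We may assume $\alpha$ sincere, and we construct a free chart by induction on the
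number of vertices. One vertex is trivial. Otherwise let $u$ be the last vertex.
The restriction of $\alpha$ to the others is $g\beta$, where $\beta$ is an
indivisible Schur root satisfying the hypothesis. So $\beta$ has a free chart.
Adjoin $u$ as an isolated vertex, and then adjoin its arrows by lemma
\ref{transfer}. This gives a total reduction from $(Q,\alpha)$ to a quiver with
two vertices and the indivisible Schur root $(g,\alpha(u))$. Theorem
\ref{twovertex} and lemmas \ref{transfer} and \ref{finite} complete the proof of
the first assertion.

The hypothesis is clear for two vertices. If there is a loop at every vertex,
order the vertices so that each initial segment is connected. Each restriction of
$\alpha$ then lies in the fundamental region, and so is a multiple of a Schur
root \cite{Kac}.
\end{proof}

\end{document}
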